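\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
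\numberwithin{equation}{section}

\title{\bf Matrix models for the full Gromov-Witten theory\\ of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a convergent hermitian matrix integral with external source generates all equivariant Gromov-Witten invariants of $\PP^1$, and hence all non-equivariant ones, descendants of the unit included. The two fixed points of $\PP^1$ correspond to the positive and to the negative eigenvalues of the source. We also prove that without the equivariant parameter no determinantal formula in Miwa variables can generate the full theory, and we extend the model to weighted projective lines.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Kontsevich's proof \cite{Ko} of Witten's conjecture \cite{Wi} rests on a matrix integral. The intersection numbers of psi-classes on $\overline{\mathcal M}_{g,n}$ are read from the expansion of the matrix Airy function, written in terms of the traces of inverse powers of its source (the \emph{Miwa variables}).

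For the Gromov-Witten (GW) theory of $\PP^1$ an analogous integral, with a $\cosh$ potential, was proposed in \cite{ADKMV}. Bertola and Ruzza \cite{BR} and, independently, Alexandrov \cite{Al1} proved that a model of this kind generates the \emph{stationary} invariants, whose insertions are descendants $\tau_k(\omega)$ of the point class. The model of \cite{Al1} also accommodates $\tau_0(1)$. Neither contains the descendants $\tau_k(1)$ with $k\geq1$. The introduction of \cite{Al1} raises the problem of finding matrix models for the full theory, equivariant or not, and for orbifold lines. This problem is the subject of the present paper.

Let $\C^*$ act on $\PP^1$ with tangent weights $\nu$ at $0$ and $-\nu$ at $\infty$. Let $\omega_+,\omega_-$ be the equivariant classes of these two points, so that $\omega_+-\omega_-=\nu$. We write $\gamma\psi^k$ for the insertion $\tau_k(\gamma)$, and for $\bt\in H^*_{\C^*}(\PP^1)[\psi]$ we set
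\begin{equation}\label{F}
F(\bt):=\sum_{g,d\geq0}\sum_{\ell\geq1}\frac{(-1)^d\epsilon^{2g-2}}{\ell!}\,\langle\underbrace{\bt,\dots,\bt}_{\ell}\rangle_{g,d},
\end{equation}
where the bracket is the connected equivariant GW invariant of genus $g$ and degree $d$. An invariant with insertions $\omega_\pm\psi^{k_i}$ is a rational multiple of $\nu^{\sum k_i-(2g-2+2d)}$, and it vanishes if this exponent is negative. Hence the coefficients of $F$ are polynomials in $\nu$ and $\epsilon^{\pm2}$, and each of their terms determines $g$ and $d$. In particular nothing is lost through the sign $(-1)^d$, which is chosen to make our integral converge.

For $\nu\neq0$ the insertions
\begin{equation}\label{v}
v_k^\pm:=\omega_\pm\prod_{l=1}^{k-1}(\nu\pm l\psi),\qquad k\geq1,
\end{equation}
form a basis of $H^*_{\C^*}(\PP^1)[\psi]$. Thus the whole equivariant theory is encoded in
\begin{equation}\label{Z}
\Z(T^+,T^-):=\exp F\Big(\epsilon\sum_{k\geq1}k\,\big(T_k^+v_k^++T_k^-v_k^-\big)\Big),\qquad \deg T_k^\pm:=k.
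\end{equation}

We now define the model. Throughout, $\epsilon>0$ and $\nu\in\C$. Put
\begin{equation}\label{zeta}
\zeta(\lambda):=\lambda-\nu\log\lambda,\qquad
W(\lambda):=\lambda\log\lambda-\lambda-\frac\nu2\log^2\lambda,\qquad
\kappa(\lambda):=\sqrt{\frac{2\pi\epsilon}{\zeta'(\lambda)}}\;\e^{W(\lambda)/\epsilon},
\end{equation}
with principal branches. Given $N,M\geq0$ and $L:=N+M$, take as source
\[
Z=\diag(z_1,\dots,z_L):=\diag\big(\zeta(\lambda_1),\dots,\zeta(\lambda_N),-\zeta(\mu_1),\dots,-\zeta(\mu_M)\big),
\]
and set
\begin{equation}\label{model}
\I_{N,M}:=\frac1{\mathcal N}\int_{\mathrm H_L}\exp\tr\left(\frac1\epsilon\Big(ZY-2\cosh Y+\frac\nu2Y^2\Big)+\Big(\frac12-M\Big)Y\right)\frac{\Delta(\e^Y)}{\Delta(Y)}\,\dd Y .
\end{equation}
Here $\mathrm H_L$ is the space of $L\times L$ hermitian matrices, with $\dd Y=\prod_a\dd Y_{aa}\prod_{a<b}\dd\,\mathrm{Re}\,Y_{ab}\,\dd\,\mathrm{Im}\,Y_{ab}$. The Vandermonde determinant $\Delta(y_1,\dots,y_L)=\prod_{a<b}(y_b-y_a)$ is evaluated on eigenvalues. The normalization is
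\begin{equation}\label{norm}
\mathcal N:=(\pi\epsilon)^{\frac{L(L-1)}2}\prod_{i=1}^N\kappa(\lambda_i)\prod_{j=1}^M\kappa(\mu_j)\;
\frac{\prod_{i<i'}(\lambda_i-\lambda_{i'})\prod_{j<j'}(\mu_{j'}-\mu_j)}{\prod_{a<b}(z_a-z_b)}.
\end{equation}
The integral converges absolutely for all $Z$ and $\nu$.

\begin{shaded}
\begin{theorem}\label{main}
Let $0\leq\theta<\frac\pi2$ and $N,M\geq0$. As all $\lambda_i,\mu_j\to\infty$ within $|\arg\lambda_i|,|\arg\mu_j|\leq\theta$,
\begin{equation}\label{maineq}
\I_{N,M}\sim\Z(T^+,T^-),\qquad T_k^+=\frac1k\sum_{i=1}^N\lambda_i^{-k},\qquad T_k^-=\frac1k\sum_{j=1}^M\mu_j^{-k}.
\end{equation}
That is, for every $D$ the terms of degree at most $D$ of $\Z$ approximate $\I_{N,M}$ with error $\OO(\varrho^{-D-1})$, where $\varrho$ is the least of the $|\lambda_i|,|\mu_j|$. In particular, as $N,M\to\infty$ the expansion of $\log\I_{N,M}$ stabilizes to the generating function of all equivariant GW invariants of $\PP^1$.
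\end{theorem}
\end{shaded}

The last statement holds because $T_1^\pm,\dots,T_D^\pm$ are algebraically independent once $N,M\geq D$.

The non-equivariant theory follows at once. By \eqref{v}, there is a linear combination $\pa_k^\pm$ of $\pa_{T_1^\pm},\dots,\pa_{T_{k+1}^\pm}$, with coefficients in $\epsilon^{-1}\mathbb Q[\nu]$, which inserts $\omega_\pm\psi^k$. Then $\pa_k^+-\pa_k^-$ inserts $\nu\psi^k$. Since equivariant invariants reduce to ordinary ones at $\nu=0$, we obtain the following.

\begin{corollary}\label{cor}
Let $a+b\geq1$ and $N,M\geq\sum_{i=1}^a(k_i+1)+\sum_{j=1}^b(l_j+1)$. The non-equivariant GW invariants of $\PP^1$ are given by
\[
\sum_{g,d}(-1)^d\epsilon^{2g-2}\Big\langle\prod_{i=1}^a\tau_{k_i}(1)\prod_{j=1}^b\tau_{l_j}(\omega)\Big\rangle_{g,d}
=[\nu^a]\;\prod_{i=1}^a(\pa^+_{k_i}-\pa^-_{k_i})\prod_{j=1}^b\pa^+_{l_j}\,\log\I_{N,M}\Big|_{T^\pm=0},
\]
where $\I_{N,M}$ stands for its expansion in Miwa variables and $[\nu^a]$ extracts the coefficient of $\nu^a$.
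\end{corollary}

For example, up to degree two Laplace's method gives
\[
\log\I_{N,M}\sim-\Big(\frac1\epsilon+\frac\epsilon{24}\Big)(T_1^++T_1^-)-\frac12(T_1^++T_1^-)^2+\cdots .
\]
We have $\pa_1^\pm=\pm\frac1\epsilon\big(\frac12\pa_{T_2^\pm}-\nu\pa_{T_1^\pm}\big)$, so $\pa_1^+-\pa_1^-$ produces $\nu\big(\frac2{\epsilon^2}+\frac1{12}\big)$. This gives the known values $\langle\tau_1(1)\rangle_{0,1}=-2$ and $\langle\tau_1(1)\rangle_{1,0}=\frac1{12}$.

It is natural to ask whether the parameter $\nu$ can be avoided. Let $\mathcal V:=H^*(\PP^1,\C)[\psi]$, and let $F^0$ be the non-equivariant version of \eqref{F}. By a \emph{determinantal formula} for $F^0$ we mean series $u_1(\xi),\dots,u_p(\xi)\in\xi\mathcal V[[\xi]]$ and nonzero series $E_{ab}\in\C[[\xi,\xi']]$, all independent of $\epsilon$, such that for every $L\geq1$ and all $1\leq a_1\leq\dots\leq a_L\leq p$
\begin{equation}\label{detformula}
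\exp F^0\Big(\epsilon\sum_{j=1}^Lu_{a_j}(\xi_j)\Big)\prod_{i<j}E_{a_ia_j}(\xi_i,\xi_j)=\det\big(\Phi^{a_j}_k(\xi_j)\big)_{j,k=1}^L .
\end{equation}
The entries $\Phi_k^a\in\C((\epsilon))((\xi))$ are arbitrary, and they may depend on the block sizes $\#\{j:a_j=b\}$. The formula of \cite{BR} has this shape with $p=1$. So does ours, with $p=2$ and $F$ in place of $F^0$ (see Prop.~\ref{propdet}).

\begin{shaded}
\begin{theorem}\label{nogo}
Given a determinantal formula for $F^0$, let $\mathcal W\subset\mathcal V$ be the span of the coefficients of $u_1,\dots,u_p$. If $\omega\in\mathcal W$, then $\mathcal W\subset\omega\,\C[\psi]$. In particular, no determinantal formula for $F^0$ has $\mathcal W=\mathcal V$.
\end{theorem}
\end{shaded}

Thus at $\nu=0$ the Miwa variables of \cite{BR,Al1} already reach everything that can be reached together with $\tau_0(\omega)$.

Finally, the model extends to the weighted projective line $\PP^1_{r,s}$ with orbifold points of coprime orders $r_+=r$ at $0$ and $r_-=s$ at $\infty$. The weight $\nu$, the classes $\omega_\pm$, the psi-classes and the degree $d$ are taken on coarse spaces. For $0<a<r_\pm$, let $\mathbf 1_a^\pm$ be the unit of the twisted sector of age $a/r_\pm$. Fix $Q$ with $Q^s=-1$, replace $(-1)^d$ by $Q^d$ in \eqref{F}, and replace \eqref{v} by
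\begin{equation}\label{vorb}
v_a^+:=\mathbf 1^+_a,\quad v_a^-:=-Q^{-a}\mathbf 1_a^-\quad(0<a<r_\pm),\qquad
v^\pm_{r_\pm}:=\frac{\omega_\pm}{r_\pm},\qquad v^\pm_{k+r_\pm}:=\frac{\nu\pm k\psi}{r_\pm}\,v_k^\pm .
\end{equation}
For $\nu\neq0$ these again form a basis of all insertions. In \eqref{model} replace $2\cosh Y$ by $\frac1r\e^{rY}+\frac1s\e^{-sY}$. Replace \eqref{zeta} by
\[
\zeta_\pm:=\lambda^{r_\pm}-\nu\log\lambda,\qquad
W_\pm:=\lambda^{r_\pm}\log\lambda-\frac{\lambda^{r_\pm}}{r_\pm}-\frac\nu2\log^2\lambda,\qquad
\kappa_\pm:=\sqrt{\frac{2\pi\epsilon}{\zeta_\pm'}}\;\e^{W_\pm/\epsilon},
\]
using the sign $+$ for the $\lambda_i$ and the sign $-$ for the $\mu_j$.

\begin{theorem}\label{orb}
With these replacements, \eqref{maineq} holds for $\PP^1_{r,s}$ whenever $0\leq\theta<\frac{\pi}{2\max(r,s)}$.
\end{theorem}

\subsection{Connections with earlier work}

\paragraph*{Matrix models with external source.}
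For $\nu=0$ and $M=0$ we have $v_{k+1}^+=k!\,\omega\psi^k$. After setting $\lambda_i=\epsilon z_i$ and rotating $\epsilon$ by $\frac\pi2$ to remove the sign $(-1)^d$, the expansion \eqref{maineq} is the one obtained in \cite{BR,Al1}. The measure $\Delta(\e^Y)\dd Y/\Delta(Y)$ is taken from these papers, and the picture of branes placed at the ends of the mirror curve goes back to \cite{ADKMV}.

The new ingredients are the Gaussian term and the indefinite source. Large positive eigenvalues of $Z$ push eigenvalues of $Y$ towards $+\infty$ and produce descendants of $\omega_+$. Large negative ones push them towards $-\infty$ and produce descendants of $\omega_-$. Both ingredients are needed in Cor.~\ref{cor}. Deformed Kontsevich models with a single family of times were studied in connection with Hodge integrals in \cite{Al2}, and with topological recursion in \cite{ABDKS}.

\paragraph*{Quantum curves.}
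The equation \eqref{curve} below quantizes the equivariant mirror curve. For related quantum curves see \cite{DMNPS,CG,We}. The same operators, in the Lax formalism, govern Takasaki's description \cite{Ta} of the dressing operators of Okounkov and Pandharipande.

\paragraph*{Models with times in the potential.}
In the proposal of Eguchi and Yang \cite{EY} the non-equivariant times are coupling constants in a potential, and Nekrasov \cite{Ne} gives an explicit formula for the full non-equivariant partition function. These are not formul\ae\ in Miwa variables, and Thm.~\ref{nogo} does not apply to them.

\subsection{Outline of the proof of Thms.~\ref{main} and \ref{orb}}

We prove Thm.~\ref{orb}, of which Thm.~\ref{main} is the case $r=s=1$, $Q=-1$. From GW theory we use only the dimension constraint, the string equation, and the Toda hierarchy.

\paragraph*{The 2D Toda hierarchy.}
Let $\Z_n(T^+,T^-)$ be obtained by adding $\epsilon n\cdot1$ to the argument of $F$ in \eqref{Z}. The dimension constraint bounds the number of insertions of $1$, so the coefficients of $\Z_n$ are polynomials in $n$. The string equation gives $\Z_n(0,0)=1$, and the relation $\nu=rv_r^+-sv_s^-$ gives
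\begin{equation}\label{reduction}
\big(\pa_{T_r^+}-\pa_{T_s^-}\big)\Z_n=\nu\,\pa_n\Z_n .
\end{equation}
Write $[\xi]:=(\xi,\frac{\xi^2}2,\frac{\xi^3}3,\dots)$ and $\vartheta(T,w):=\sum_kT_kw^k$, and let $\res$ denote the coefficient of $w^{-1}$. We quote the following result.

\begin{theorem}[\cite{OP} for $r=s=1$; \cite{MT,Zo,Jo}]\label{toda}
For all $m,n\in\mathbb Z$ the following identity of power series in $T^\pm,U^\pm$ holds:
\begin{multline}\label{hirota}
\res w^{m-n}\,\e^{\vartheta(T^+-U^+,w)}\,\Z_m(T^+-[w^{-1}],T^-)\,\Z_n(U^++[w^{-1}],U^-)\\
=\res w^{n-m-2}\,\e^{\vartheta(T^--U^-,w)}\,\Z_{m+1}(T^+,T^--[w^{-1}])\,\Z_{n-1}(U^+,U^-+[w^{-1}]).
\end{multline}
\end{theorem}

For $\PP^1$ this is the theorem of Okounkov and Pandharipande \cite[Sec.~4]{OP}; see \cite[Sec.~3.1]{Al1} for a summary and \cite{Mi} for a second proof. The basis \eqref{v} expresses Getzler's change of variables \cite{Ge}. The parameters of \cite{OP} are $t=\nu$, $u=\epsilon$, $q=-1$, and the coefficients of the bosons $\alpha_k,\alpha_{-k}$ there are $\epsilon^kT_k^+$ and $-(-\epsilon)^kT_k^-$. This rescaling absorbs the factor $(q/u^2)^{n^2/2}$ in their tau functions.

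For coprime $r,s$, \eqref{hirota} is the Hirota equation of Milanov and Tseng \cite[Thms.~1.1 and 1.2]{MT}, with $\nu_0-\nu_1=\nu$, $y_k=\epsilon T_k^+$ and $\overline y_k=-\epsilon Q^{-k}T_k^-$. They prove it for the potential given by Givental's formula, which was established for toric orbifolds in \cite{Zo}. Johnson \cite{Jo} proved the Toda property by a different method. Coprimality enters our argument only through Thm.~\ref{toda}.

\paragraph*{Reduction to wave functions.}
Define two series in $\C[n][[\lambda^{-1}]]$, both of the form $1+\OO(\lambda^{-1})$:
\[
G^+(n,\lambda):=\Z_n([\lambda^{-1}],0),\qquad G^-(n,\lambda):=\Z_{-n}(0,[\lambda^{-1}]).
\]
With $\xi_i:=\lambda_i^{-1}$ and $\eta_j:=\mu_j^{-1}$, consider the $L\times L$ determinant
\begin{equation}\label{D}
\D_m(\xi;\eta):=\det\begin{pmatrix}\xi_i^{\ell}\;G^+(m-N+1+\ell,\lambda_i)\\[3pt] \eta_j^{L-1-\ell}\;G^-(N-m-\ell,\mu_j)\end{pmatrix}.
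\end{equation}
Its rows are labelled by $i=1,\dots,N$ and then by $j=1,\dots,M$, and its columns by $\ell=0,\dots,L-1$. The next statement is a version of Wick's theorem (compare \cite{AZ}). We derive it from \eqref{hirota} in Sec.~\ref{secdet}.

\begin{proposition}\label{propdet}
For all $m\in\mathbb Z$,
\[
\Z_m\Big(\sum_i[\xi_i],\sum_j[\eta_j]\Big)=\frac{\D_m(\xi;\eta)}{\Delta(\xi_1,\dots,\xi_N)\,\Delta(\eta_M,\dots,\eta_1)} .
\]
\end{proposition}

\paragraph*{One integral for both wave functions.}
Introduce the entire function
\begin{equation}\label{phi}
\phi(z):=\int_\R\exp\frac1\epsilon\Big(zy-\frac{\e^{ry}}r-\frac{\e^{-sy}}s+\frac\nu2y^2\Big)\dd y,
\end{equation}
and define analytic functions $\wh G^\pm$ by
\begin{equation}\label{Ghat}
\phi\Big(\pm\big(\zeta_\pm(\lambda)+\epsilon(\tfrac12-n)\big)\Big)=\kappa_\pm(\lambda)\,\lambda^{-n}\,\wh G^\pm(n,\lambda).
\end{equation}

\begin{proposition}\label{propwave}
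The series $G^\pm$ is the asymptotic expansion of $\wh G^\pm$ as $\lambda\to\infty$ within $|\arg\lambda|\leq\theta$.
\end{proposition}

In Sec.~\ref{secasy} we characterize the expansion of $\wh G^\pm$ by two linear equations, and in Sec.~\ref{secwave} we show that $G^\pm$ satisfies them. The matrix integral is evaluated in Sec.~\ref{secmodel}. Thm.~\ref{nogo} is proved in Sec.~\ref{secnogo}, independently of the rest.

\section{Asymptotic analysis of the differential-difference equation}\label{secasy}

The substitution $y\mapsto-y$ shows that $\phi(-z)$ is obtained from $\phi(z)$ by exchanging $r$ and $s$. In this section we therefore treat the sign $+$ and omit it. The statements for the sign $-$ follow by the same exchange.

\begin{lemma}\label{lemasy}
As $\lambda\to\infty$ within $|\arg\lambda|\leq\theta$, the function $\wh G$ has an asymptotic expansion $1+\sum_{k\geq1}c_k(n)\lambda^{-k}$ with polynomial coefficients $c_k$. The expansion is uniform for $n$ in compact subsets of $\C$, and it may be differentiated termwise in $n$ and $\lambda$.
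\end{lemma}

The proof, by Laplace's method, is given in App.~\ref{app}. Consider now two linear operators acting on functions or series $H(n,\lambda)$:
\begin{align}
\A H&:=\frac1\epsilon\pa_nH+\frac{\lambda\pa_\lambda H-nH}{r\lambda^r-\nu}-\frac{r(r-1)\lambda^r+\nu}{2(r\lambda^r-\nu)^2}\,H,\label{A}\\
\B H&:=\lambda^r\big(H(n)-H(n-r)\big)-\nu\pa_nH-\epsilon\Big(n-\frac12\Big)H+\lambda^{-s}H(n+s).\label{B}
\end{align}
When the sign matters we call them $\A^+,\B^+$, and we write $\A^-,\B^-$ for the operators with $r$ and $s$ exchanged.

\begin{lemma}\label{lemeq}
We have $\A\wh G=0$ and $\B\wh G=0$.
\end{lemma}

\begin{proof}
Let $\Psi(n,\lambda)$ be the left side of \eqref{Ghat}. It depends only on $\zeta-\epsilon n$, so it is annihilated by $\frac1\epsilon\pa_n+\frac1{\zeta'}\pa_\lambda$. Since $W'=\zeta'\log\lambda$,
\[
\Big(\frac1\epsilon\pa_n+\frac1{\zeta'}\pa_\lambda\Big)\log\big(\kappa\lambda^{-n}\big)=-\frac n{\lambda\zeta'}-\frac{\zeta''}{2\zeta'^2}.
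\]
As $\lambda\zeta'=r\lambda^r-\nu$ and $\lambda^2\zeta''=r(r-1)\lambda^r+\nu$, this gives $\A\wh G=0$.

Next, the $y$-derivative of the integrand of \eqref{phi} has integral zero, which means that
\begin{equation}\label{curve}
\phi(z+r\epsilon)-\phi(z-s\epsilon)=z\,\phi(z)+\nu\epsilon\,\phi'(z).
\end{equation}
In terms of $\Psi$ this reads
\[
\Psi(n-r)-\Psi(n+s)=\Big(\lambda^r-\nu\log\lambda-\epsilon\big(n-\tfrac12\big)-\nu\pa_n\Big)\Psi .
\]
On substituting $\Psi=\kappa\lambda^{-n}\wh G$ the logarithms cancel, and we obtain $\B\wh G=0$.
\end{proof}

\begin{lemma}\label{lemuniq}
Let $k\geq0$, and let $H=h(n)\lambda^{-k}+\OO(\lambda^{-k-1})\in\C[n][[\lambda^{-1}]]$ satisfy $\A H=0$. Then $h$ is constant and
\[
\B H=\epsilon kh\,\lambda^{-k}+\OO(\lambda^{-k-1}).
\]
Consequently the system $\A H=\B H=0$ has at most one solution $H=1+\OO(\lambda^{-1})$ in $\C[n][[\lambda^{-1}]]$.
\end{lemma}

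\begin{proof}
The equation $\A H=0$ gives
\[
\pa_nH=\frac\epsilon r\Big(k+n+\frac{r-1}2\Big)h\,\lambda^{-k-r}+\OO(\lambda^{-k-r-1}).
\]
Since $r\geq1$, $h$ is constant. Integrating from $n-r$ to $n$ we find
\[
\lambda^r\big(H(n)-H(n-r)\big)=\epsilon\big(k+n-\tfrac12\big)h\,\lambda^{-k}+\OO(\lambda^{-k-1}),
\]
and the formula for $\B H$ follows. The difference of two distinct normalized solutions would have a leading term with $k\geq1$ and $h\neq0$, which contradicts $\B H=0$.
\end{proof}

\section{Tau function and determinants: proof of Prop.~\ref{propdet}}\label{secdet}

Let $f$ be a power series in $w^{-1}$ and let $p\leq N-1$ be an integer. Expanding the denominator in powers of the $\xi_i$, we have
\begin{equation}\label{residue}
\res\frac{w^pf(w)}{\prod_{i=1}^N(1-\xi_iw)}
=\sum_{i=1}^N\frac{\xi_i^{N-2-p}f(\xi_i^{-1})}{\prod_{i'\neq i}(\xi_i-\xi_{i'})}+\delta_{p,N-1}\frac{(-1)^Nf(\infty)}{\xi_1\cdots\xi_N}.
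\end{equation}
Indeed, by linearity we may take $f=w^{-k}$ with $k\geq0$. The left side is then the residue at $0$ of a rational differential, and the right side is minus the sum of its residues at the points $\xi_i^{-1}$ and at $\infty$.

Abbreviate $\Z_m(\xi;\eta):=\Z_m(\sum_i[\xi_i],\sum_j[\eta_j])$. We argue by induction on $L$, for all $m$ at once. For $L=0$ both sides of the proposition equal $1$. For $L\geq1$, specialize \eqref{hirota} to
\[
U^\pm=0,\qquad T^+=\sum_i[\xi_i],\qquad T^-=\sum_j[\eta_j],\qquad n=m-N+1 .
\]
The two exponentials become $\prod_i(1-\xi_iw)^{-1}$ and $\prod_j(1-\eta_jw)^{-1}$. On the left we apply \eqref{residue} with $p=N-1$, where $f(\infty)=\Z_m(\xi;\eta)$. On the right we apply it in the variables $\eta_j$ with $p=-N-1\leq M-2$, so that its last term is absent. Solving for $\Z_m(\xi;\eta)$ gives
\begin{multline}\label{recursion}
\Z_m(\xi;\eta)=\sum_{i=1}^NG^+(m-N+1,\lambda_i)\,\Z_m(\xi\setminus\xi_i;\eta)\prod_{i'\neq i}\frac{\xi_{i'}}{\xi_{i'}-\xi_i}\\
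+(-1)^N\xi_1\cdots\xi_N\sum_{j=1}^M\frac{\eta_j^{L-1}\,G^-(N-m,\mu_j)}{\prod_{j'\neq j}(\eta_j-\eta_{j'})}\,\Z_{m+1}(\xi;\eta\setminus\eta_j).
\end{multline}

Now expand \eqref{D} along the column $\ell=0$. The cofactors of the rows of $\xi_i$ and of $\eta_j$ are, respectively,
\[
(-1)^{i-1}\,\D_m(\xi\setminus\xi_i;\eta)\prod_{i'\neq i}\xi_{i'},\qquad
(-1)^{N+j-1}\,\D_{m+1}(\xi;\eta\setminus\eta_j)\,\xi_1\cdots\xi_N .
\]
Deleting $\xi_i$ divides $\Delta(\xi_1,\dots,\xi_N)$ by $(-1)^{i-1}\prod_{i'\neq i}(\xi_{i'}-\xi_i)$. Deleting $\eta_j$ divides $\Delta(\eta_M,\dots,\eta_1)$ by $(-1)^{j-1}\prod_{j'\neq j}(\eta_j-\eta_{j'})$. Hence the right side of the proposition also satisfies \eqref{recursion}, and the induction is complete. \qed

\section{Wave functions and Gromov-Witten invariants: proof of Prop.~\ref{propwave}}\label{secwave}

By Lemmas \ref{lemasy}, \ref{lemeq} and \ref{lemuniq}, it is enough to show that $\A^\pm G^\pm=0$ and $\B^\pm G^\pm=0$.

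\begin{lemma}\label{lemstring}
We have $\A^\pm G^\pm=0$.
\end{lemma}

\begin{proof}
Let $\pa_X$ denote the derivative in the direction of the insertion $X$, and let $(\,,\,)$ be the equivariant Poincar\'e pairing. The string equation states that
\begin{equation}\label{string}
\pa_1F(\bt)=\pa_{(\bt-\bt_0)/\psi}F(\bt)+\frac{(\bt_0,\bt_0)}{2\epsilon^2},\qquad \bt_0:=\bt|_{\psi=0}.
\end{equation}
Fix the sign, and write $\rho:=r_\pm$ and $v_k:=v_k^\pm$. The only nonzero pairings among $1,v_1,\dots,v_\rho$ are
\[
(v_a,v_{\rho-a})=\pm\frac1\rho\quad(0<a<\rho),\qquad(v_\rho,v_\rho)=\pm\frac\nu{\rho^2},\qquad(1,v_\rho)=\frac1\rho ,
\]
where for the sign $-$ we used $Q^s=-1$.

By definition, $\log G^\pm=F(\bt)$ with $\bt=\epsilon(\pm n+v)$ and $v:=\sum_{k\geq1}v_k\lambda^{-k}$. The recursion in \eqref{vorb} is equivalent to
\[
(\rho\lambda^\rho-\nu)\,v\pm\psi\,\lambda\pa_\lambda v=\rho\sum_{a=1}^\rho\lambda^{\rho-a}v_a .
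\]
Therefore
\[
\bt_0=\pm\epsilon n+\frac{\epsilon\rho\sum_{a=1}^\rho\lambda^{\rho-a}v_a}{\rho\lambda^\rho-\nu},\qquad
\frac{\bt-\bt_0}\psi=\mp\frac{\lambda\pa_\lambda\bt}{\rho\lambda^\rho-\nu},
\]
and \eqref{string} becomes
\[
\pm\frac1\epsilon\pa_n\log G^\pm=\mp\frac{\lambda\pa_\lambda\log G^\pm}{\rho\lambda^\rho-\nu}\pm\frac n{\rho\lambda^\rho-\nu}\pm\frac{\rho(\rho-1)\lambda^\rho+\nu}{2(\rho\lambda^\rho-\nu)^2}.
\]
This is the required equation.
\end{proof}

\begin{lemma}
We have $\B^\pm G^\pm=0$.
\end{lemma}

\begin{proof}
Put $R^\pm:=\B^\pm G^\pm$, regarded as a series in $w^{-1}$. By Lemma \ref{lemstring} and the case $k=0$ of Lemma \ref{lemuniq},
\begin{equation}\label{small}
R^\pm(n,w)=\OO(w^{-1}).
\end{equation}
For $m,n\in\mathbb Z$ introduce the Laurent series
\begin{align*}
f_m^+&:=w^m\,\Z_m(-[w^{-1}],0),& g_n^+&:=w^{-n}\,G^+(n,w),\\
f_m^-&:=w^{-m}\,\Z_{m+1}(0,-[w^{-1}]),& g_n^-&:=w^{n-2}\,G^-(1-n,w).
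\end{align*}
At $T^\pm=U^\pm=0$, \eqref{hirota} reads
\begin{equation}\label{pairing}
\res f_m^+g_n^+=\res f_m^-g_n^-\qquad\text{for all }m,n\in\mathbb Z.
\end{equation}
Next apply $\pa_{U_r^+}-\pa_{U_s^-}$ to \eqref{hirota} and then set $T^\pm=U^\pm=0$. Using \eqref{reduction} we get
\begin{equation}\label{derived}
\res f_m^+\,w^{-n}(\nu\pa_n-w^r)\,G^+(n,w)=\res f_m^-\,w^{n-2}(\nu\pa_n+w^s)\big[G^-(1-n,w)\big].
\end{equation}
By the definition \eqref{B},
\begin{align*}
w^{-n}(\nu\pa_n-w^r)\,G^+(n,w)&=-w^{-n}R^+(n,w)+g^+_{n+s}-\epsilon\big(n-\tfrac12\big)g_n^+-g^+_{n-r},\\
w^{n-2}(\nu\pa_n+w^s)\big[G^-(1-n,w)\big]&=w^{n-2}R^-(1-n,w)+g^-_{n+s}-\epsilon\big(n-\tfrac12\big)g_n^--g^-_{n-r}.
\end{align*}
The terms containing $g^\pm$ cancel from \eqref{derived} because of \eqref{pairing}. What remains is
\[
-\res f_m^+\,w^{-n}R^+(n,w)=\res f_m^-\,w^{n-2}R^-(1-n,w).
\]
By \eqref{small}, the left side vanishes for $m\leq n-1$ and the right side vanishes for $m\geq n-1$. Hence both sides vanish for every $m$. Since $f_m^\pm=w^{\pm m}(1+\OO(w^{-1}))$, a nonzero Laurent series in $w^{-1}$ has nonzero residue against some $f_m^+$, and against some $f_m^-$. Thus $R^\pm(n,w)=0$ for all integers $n$, and then for all $n$ by polynomiality.
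\end{proof}

This proves Prop.~\ref{propwave}.

\section{Matrix model and tau function: proof of Thms.~\ref{main} and \ref{orb}}\label{secmodel}

The integral in \eqref{model} is reduced to a determinant as in \cite{BR,Al1}. Diagonalizing $Y$ and applying the Harish-Chandra--Itzykson--Zuber formula with source $Z/\epsilon$ gives
\[
\mathcal N\,\I_{N,M}=\frac{(\pi\epsilon)^{\frac{L(L-1)}2}}{L!\,\Delta(Z)}\int_{\R^L}\det\big(\e^{z_ay_b/\epsilon}\big)\det\big(\e^{(k-M-\frac12)y_b}\big)\prod_{b=1}^L\e^{-V(y_b)/\epsilon}\,\dd y_b,
\]
where $V(y)=\frac1r\e^{ry}+\frac1s\e^{-sy}-\frac\nu2y^2$ and $a,b,k$ run from $1$ to $L$. We apply the Andr\'eief identity and reverse the order of the columns by setting $k=L-\ell$. The result is
\begin{equation}\label{andreief}
\mathcal N\,\I_{N,M}=\frac{(\pi\epsilon)^{\frac{L(L-1)}2}}{\prod_{a<b}(z_a-z_b)}\,\det\Big(\phi\big(z_a+\epsilon(N-\ell-\tfrac12)\big)\Big)_{\substack{a=1,\dots,L\\ \ell=0,\dots,L-1}} .
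\end{equation}
By \eqref{Ghat}, the entries with $z_a=\zeta_+(\lambda_i)$ and with $z_a=-\zeta_-(\mu_j)$ are, respectively,
\[
\kappa_+(\lambda_i)\,\lambda_i^{N-1}\cdot\xi_i^\ell\,\wh G^+(\ell+1-N,\lambda_i),\qquad
\kappa_-(\mu_j)\,\mu_j^{M-1}\cdot\eta_j^{L-1-\ell}\,\wh G^-(N-\ell,\mu_j).
\]
Moreover
\[
\Delta(\xi_1,\dots,\xi_N)\prod_i\lambda_i^{N-1}=\prod_{i<i'}(\lambda_i-\lambda_{i'}),\qquad
\Delta(\eta_M,\dots,\eta_1)\prod_j\mu_j^{M-1}=\prod_{j<j'}(\mu_{j'}-\mu_j).
\]
Let $\wh\D_0$ be the determinant \eqref{D} for $m=0$, with $\wh G^\pm$ in place of $G^\pm$. Comparing \eqref{andreief} with \eqref{norm} yields the exact identity
\begin{equation}\label{exact}
\I_{N,M}=\frac{\wh\D_0(\xi;\eta)}{\Delta(\xi_1,\dots,\xi_N)\,\Delta(\eta_M,\dots,\eta_1)} .
\end{equation}
It holds for generic arguments, and everywhere by continuity.

It remains to check that the entries may be replaced by their expansions, even when some variables are close to each other. By row operations, \eqref{exact} is the determinant whose rows are the divided differences of the entries at $\xi_1,\dots,\xi_i$ in the first block, and at $\eta_j,\dots,\eta_M$ in the second. The divided difference of a function $h$ at $\xi_1,\dots,\xi_i$ is the integral of $h^{(i-1)}(t_1\xi_1+\dots+t_i\xi_i)$ over the standard simplex. The sector $\{0<|\xi|\leq\varrho^{-1},\ |\arg\xi|\leq\theta\}$ is convex, and by Lemma \ref{lemasy} the expansions of the entries can be differentiated in it. So each divided difference is approximated, with error $\OO(\varrho^{-D-1})$, by the terms of degree at most $D$ of the corresponding formal divided difference. The same then holds for the determinant.

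By Prop.~\ref{propwave}, the expansion of \eqref{exact} is therefore the right side of Prop.~\ref{propdet} with $m=0$. This equals $\Z(T^+,T^-)$, and the theorems are proved. \qed

\section{The non-equivariant obstruction: proof of Thm.~\ref{nogo}}\label{secnogo}

The idea is that the Pl\"ucker relations for \eqref{detformula} are incompatible with the polynomial terms which the divisor equation attaches to descendants of the unit.

\paragraph*{A three-term identity.}
Fix a block $a$ and take four new variables $x_1,\dots,x_4$. Let $P_{ij}$ be the determinant \eqref{detformula} in which two variables of the block $a$ are $x_i,x_j$, while the other $L-2$ variables are kept fixed. All the $P_{ij}$ are built from the same series $\Phi_k^b$, so
\[
P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23}=0 .
\]
The factors $E$ which involve one of the fixed variables are nonzero and common to the three terms, so we cancel them. Write $E_{ij}:=E_{aa}(x_i,x_j)$ and $X_i:=u_a(x_i)$, and let $\bx$ be the contribution of the fixed variables to the argument of $F^0$. Dividing by $\exp\big(\sum_iF^0(\bx+\epsilon X_i)-2F^0(\bx)\big)$ gives
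\begin{equation}\label{fay}
E_{12}E_{34}\,\e^{\Theta_{12}+\Theta_{34}}-E_{13}E_{24}\,\e^{\Theta_{13}+\Theta_{24}}+E_{14}E_{23}\,\e^{\Theta_{14}+\Theta_{23}}=0,
\end{equation}
where
\[
\Theta_{ij}:=F^0(\bx+\epsilon X_i+\epsilon X_j)-F^0(\bx+\epsilon X_i)-F^0(\bx+\epsilon X_j)+F^0(\bx).
\]

Let $u_b=\sum_ku_{b,k}\xi^k$. Then $\bx=\epsilon\sum_{b,k}p_{b,k}u_{b,k}$, where $p_{b,k}$ is the $k$th power sum of the fixed variables in the block $b$. The number of these variables is arbitrary, so \eqref{fay} is an identity of power series in independent variables $p_{b,k}$. Since $\omega\in\mathcal W$, we may specialize it to $\bx=w\,\omega$ with $w$ a formal variable. After this specialization $\Theta_{ij}=\Omega(X_i,X_j)+\OO(\epsilon)$, where
\[
\Omega(X,Y):=\sum_{d,\ell\geq0}\frac{(-1)^dw^\ell}{\ell!}\,\langle X,Y,\underbrace{\omega,\dots,\omega}_{\ell}\rangle_{0,d}.
\]
Setting $\epsilon=0$, we see that \eqref{fay} holds with $\Theta_{ij}$ replaced by $\Omega_{ij}:=\Omega(X_i,X_j)$.

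\paragraph*{The divisor equation.}
For $X\in\mathcal V$ let $c(X)$ be the coefficient of $\tau_0(1)$ in $X$. Let $R$ be the linear map which sends $\tau_k(1)$ to $\tau_{k-1}(\omega)$ for $k\geq1$, and annihilates $\tau_0(1)$ and all $\tau_k(\omega)$. Then $R^2=0$, and the divisor equation gives
\begin{equation}\label{divisor}
\Omega(X,Y)=w\,c(X)c(Y)+\sum_{d\geq1}q^d\,\langle X+wRX,\,Y+wRY\rangle_{0,d},\qquad q=-\e^w .
\end{equation}
The sum is finite by the dimension constraint. Thus the coefficient of each monomial in $x_1,\dots,x_4$ in our identity is a polynomial in $w$ and $\e^w$. These two series are algebraically independent, so the identity remains true when $q$ is treated as an independent variable. We do so from now on.

Let $\mathbb K$ be the fraction field of $\C[q][[x_1,\dots,x_4]]$. By \eqref{divisor}, $\Pi_{ij}:=\Omega_{ij}-\Omega_{ij}|_{w=0}$ is a polynomial in $w\mathbb K[w]$. Our identity is a linear relation, with three nonzero coefficients in $\mathbb K$, among
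\[
\e^{\Pi_{12}+\Pi_{34}},\qquad\e^{\Pi_{13}+\Pi_{24}},\qquad\e^{\Pi_{14}+\Pi_{23}}.
\]
Exponentials of distinct elements of $w\mathbb K[w]$ are linearly independent over $\mathbb K$. If the three exponents were not all equal, one of them would differ from the other two, and its coefficient would vanish. Hence $\Pi_{12}+\Pi_{34}=\Pi_{13}+\Pi_{24}$. Setting $x_3=x_4=0$ gives $X_3=X_4=0$, and so $\Pi_{12}=0$.

\paragraph*{Conclusion.}
Let $X$ be any coefficient of $u_a$. We have shown that $\Omega(X,X)$ does not depend on $w$ at fixed $q$. The coefficients of $wq^0$ and $w^2q^d$ in \eqref{divisor} give
\[
c(X)=0,\qquad\langle RX,RX\rangle_{0,d}=0\quad\text{for all }d\geq1 .
\]
Suppose that $RX\neq0$, with highest term $\beta\,\tau_k(\omega)$. The invariant $\langle\tau_i(\omega)\tau_j(\omega)\rangle_{0,k+1}$ vanishes unless $i+j=2k$. The known formula for genus zero stationary invariants (see e.g. \cite{NS}) then yields
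\[
\langle RX,RX\rangle_{0,k+1}=\beta^2\,\langle\tau_k(\omega)\tau_k(\omega)\rangle_{0,k+1}=\frac{\beta^2}{(k+1)\,\lfloor k/2\rfloor!^{\,2}\,\lceil k/2\rceil!^{\,2}}\neq0,
\]
a contradiction. So $c(X)=0$ and $RX=0$, which means that $X\in\omega\,\C[\psi]$. \qed

\appendix

\section{Asymptotics for $\phi$: proof of Lemma \ref{lemasy}}\label{app}

For large $\lambda>0$, the substitution $y=\log\lambda+x$ in \eqref{phi} and \eqref{Ghat} gives
\begin{equation}\label{laplace}
\wh G(n,\lambda)=\sqrt{\frac{r\lambda^r-\nu}{2\pi\epsilon}}\int_\R\exp\left(-\frac{\lambda^r}\epsilon\varphi(x)+\frac{\nu x^2}{2\epsilon}+\Big(\frac12-n\Big)x-\frac{\e^{-sx}}{\epsilon s\lambda^s}\right)\dd x,
\end{equation}
where $\varphi(x):=(\e^{rx}-1-rx)/r$. Both $\lambda^r$ and $\lambda^{-s}$ have positive real part when $|\arg\lambda|<\frac\pi{2\max(r,s)}$. So \eqref{laplace} persists in this sector by analytic continuation.

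\paragraph*{The tails.}
Let $|\arg\lambda|\leq\theta$ and let $n$ lie in a compact set. There are constants $c,C>0$ such that for $|x|\geq1$ the real part of the exponent in \eqref{laplace} is at most
\[
-c|\lambda|^r\varphi(x)-c|\lambda|^{-s}\e^{-sx}+Cx^2 .
\]
We claim that this is at most $-\frac c2|\lambda|^r\varphi(x)$ when $|\lambda|$ is large. For $x\geq1$ the claim follows from $\varphi(x)\geq x^2/2$. For $x\leq-1$ we have $\varphi(x)\geq|x|/3$, so the claim holds if $|\lambda|^r\geq6C|x|/c$. In the remaining case $|\lambda|\leq|\lambda|^r<6C|x|/c$. Then $|x|$ is large, and
\[
c|\lambda|^{-s}\e^{s|x|}\geq c\Big(\frac{c\,\e^{|x|}}{6C|x|}\Big)^s\geq Cx^2 ,
\]
which again gives the claim. The contribution of $|x|\geq1$ to \eqref{laplace} is therefore exponentially small in $|\lambda|^r$.

\paragraph*{The central part.}
On $[-1,1]$ we expand $\exp(-\e^{-sx}/(\epsilon s\lambda^s))$ in powers of $\lambda^{-s}$, with a uniform remainder. Each term is a Laplace integral with large parameter $\lambda^r/\epsilon$. The real phase $\varphi$ has its only minimum at $x=0$, with $\varphi(0)=0$ and $\varphi''(0)=r$. The amplitude is analytic in $x$, with Taylor coefficients polynomial in $n$. By Watson's lemma, each term has an expansion equal to $\sqrt{2\pi\epsilon/(r\lambda^r)}$ times a power series in $\lambda^{-r}$ with coefficients polynomial in $n$, uniformly in $\arg\lambda$ and $n$.

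Multiplying by the prefactor in \eqref{laplace} gives the stated expansion, with leading term $1$. Finally, $\wh G$ is holomorphic in $n$ and $\lambda$, and the argument applies to a slightly larger sector and compact set. Termwise differentiation then follows from Cauchy's estimates. \qed

\end{document}
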